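\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\title{Binary Zero-Correlation Zone Sequence Sets\\ That Meet the Tang--Fan--Matsufuji Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A zero-correlation zone (ZCZ) sequence set with period $N$, size $K$ and zone width $T$ satisfies $K(T+1)\le N$. Binary sets have been conjectured to satisfy $KT\le N/2$ when $K>1$. We disprove this conjecture and show that the binary alphabet imposes no loss at all: for every $T$ there are binary sets with $K(T+1)=N$. They are obtained from Hadamard matrices whose rows fall into equal classes with disjoint spectra.

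These optimal sets are very large. A second, explicit construction gives binary sets with $KT/N\ge 1-5K^{-1/3}$ and arbitrarily wide zones, as well as a counterexample of period $207360$. Together the two constructions show that the least period of a binary set is $(1+o(1))K(T+1)$ as $K\to\infty$, uniformly in $T$.
\end{abstract}

\section{Introduction}
Sequences whose periodic autocorrelation (AC) and cross-correlation (CC) vanish at small lags allow a quasi-synchronous system to remove both multipath and multiple access interference. A family of $K$ such sequences with period $N$ and zero-correlation zone (ZCZ) width $T$ obeys the bound of Tang, Fan and Matsufuji \cite{TFM},
\begin{equation}\label{eq:TFM}
K(T+1)\le N .
\end{equation}
A designer would like to reach this bound with the smallest possible alphabet.

Many polyphase families reach (\ref{eq:TFM}), for instance those of \cite{TangMow,PM,Popovic,LCS}. In particular, Liu, Chen and Su \cite[Theorem 2]{LCS} use an $n_P$-phase perfect sequence of length $n_1$ to obtain $n_2$ sequences of period $n_1n_2$ over $\mathrm{lcm}(n_2,n_P)$ phases. The zone width is $n_1-1$ if $\gcd(n_1,n_2)=1$ and $n_1-2$ otherwise. Gu \emph{et al.} \cite{Gu} use complementary sets and the $M$-point discrete Fourier transform (DFT) to obtain $KT/N=1-1/M$. In these constructions the alphabet has to grow if the zone is to grow while the set stays near the bound.

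Binary constructions, such as \cite{DengFan,TFL,LCS,KMU}, stop at
\begin{equation}\label{eq:half}
KT\le N/2,\qquad K>1 .
\end{equation}
This inequality is stated in \cite[Lemma 1]{LCS} with a reference to \cite{Torii}. It is described as a conjecture in \cite{Gu} and as widely accepted in \cite{KSM}, and binary sets that attain it are customarily called optimal. To our knowledge no binary set violating it has been reported. For a single sequence the binary restriction is indeed severe: by the recent proof of the circulant Hadamard conjecture \cite{OpenAI}, no binary perfect sequence is longer than $4$.

In this paper we show that (\ref{eq:half}) is false for every $T\ge2$ and that (\ref{eq:TFM}) is the correct bound for binary sets. Our first approach works in the transform domain. For every $T$ it yields binary sets with $K(T+1)=N$ (Theorem~\ref{thm:main}). Thus the optimal tradeoff of \cite[Theorem 2]{LCS} is available over two phases, with no perfect sequence, provided the set is allowed to be large.

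Our second approach is a direct synthesis from complementary sets (Theorem~\ref{thm:direct}). It misses (\ref{eq:TFM}) by a small fraction, but the set size is polynomial in the reciprocal of that fraction and the zone can be widened without enlarging the set. The two approaches together determine the least period of a binary set asymptotically (Corollary~\ref{cor:uniform}).

Section~\ref{sec:def} fixes the notation. Sections~\ref{sec:trans} and~\ref{sec:direct} present the two constructions, each with remarks and comparisons, and Section~\ref{sec:concl} concludes. Two auxiliary lemmas are proved in the appendices.

\section{Definitions and Fundamental Properties}\label{sec:def}
A vector is \emph{binary} if its entries are $\pm1$, and \emph{ternary} if they lie in $\{0,\pm1\}$. We write $[n]=\{0,\dots,n-1\}$, $\varphi$ for Euler's function, and $e_\alpha$ for a unit coordinate vector. All sequences and matrices are real.

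\begin{definition}
The periodic CC of two period-$N$ sequences is $\theta_{uv}(\tau)=\sum_{n\in[N]}u(n)v(n-\tau)$. Sequences $C_0,\dots,C_{K-1}$ of period $N$ form an $(N,K,T)$ \emph{ZCZ set} if $\theta_{C_iC_j}(\tau)=0$ for all $|\tau|\le T$, except when $i=j$ and $\tau=0$.
\end{definition}

Equivalently, the shifts of the $C_i$ by $0,\dots,T$ are mutually orthogonal. This gives (\ref{eq:TFM}).

\begin{definition}
A \emph{Hadamard matrix} is a square binary matrix with orthogonal rows. We call $n$ a \emph{Hadamard order} if an $n\times n$ one exists.
\end{definition}

By the Kronecker construction, a product of Hadamard orders is a Hadamard order. We also use the theorem of Seberry Wallis.

\begin{lemma}[\cite{Seberry}]\label{lem:seb}
For every positive integer $u$, the number $2^tu$ is a Hadamard order for all sufficiently large $t$.
\end{lemma}

For a subspace $V\subseteq\R^I$, the space $V\otimes\R^n\subseteq\R^{I\times[n]}$ consists of the vectors made of $n$ \emph{blocks}, each lying in $V$.

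\begin{definition}
A subspace $V\subseteq\R^I$ is \emph{binary} if it has an orthogonal basis of binary vectors. It is \emph{stably binary} if $V\otimes\R^n$ is binary for some $n$.
\end{definition}

If $V\otimes\R^n$ is binary, so is $V\otimes\R^{nh}$ for every Hadamard order $h$. By Lemma~\ref{lem:seb}, one value of $n$ therefore serves any finite collection of stably binary spaces.

\section{Transform Domain Construction}\label{sec:trans}
We first reduce the problem to splitting a Hadamard matrix into classes with disjoint spectra. We then show how to find binary bases for spaces with a prescribed spectrum, and finally balance the dimensions.

\subsection{Basic Construction}
\begin{theorem}\label{thm:main}
For every $T\ge1$ there is an integer $K_T$ such that, for every Hadamard order $h$, there is a binary $(N,K,T)$ ZCZ set with
\[
K=hK_T,\qquad N=K(T+1).
\]
Moreover, all of its AC and CC functions vanish at every lag not divisible by $T+1$.
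\end{theorem}

Call a subspace of $\R^{\Z_n}$ \emph{invariant} if the cyclic shift preserves it. Orthogonal invariant subspaces occupy disjoint sets of DFT frequencies. Disjoint spectra are a familiar way to cancel correlations (see \cite[Remark 3]{LCS}); the difficulty is to obtain them with binary vectors.

\begin{theorem}\label{thm:split}
For every positive integer $Z$ there is an $n$ such that $\R^{\Z_n}$ is the orthogonal sum of $Z$ invariant binary subspaces, each of dimension $n/Z$.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:split}]
Put $Z=T+1$. Let $b_{r,l}$, $l\in[n/Z]$, be a binary orthogonal basis of the $r$th subspace, $r\in[Z]$. Fix a Hadamard order $Q_0$ divisible by $Z$, and let $\mathbf H$ be a Hadamard matrix of order $Q=hQ_0$. For $i\in[Q]$ and $l\in[n/Z]$ define
\begin{equation}\label{eq:inter}
C_{i,l}(\rho+Qk)=\mathbf H(i,\rho)\,b_{\rho\bmod Z,\,l}(k),\qquad \rho\in[Q],\ k\in\Z_n .
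\end{equation}
These are $K=Qn/Z$ binary sequences of period $N=Qn=KZ$.

Suppose $Z\nmid\tau$. For each $\rho$, the terms of $\theta_{C_{i,l}C_{i',l'}}(\tau)$ at the positions $\rho+Qk$ add up, apart from a sign, to the inner product of $b_{r,l}$ with a cyclic shift of $b_{r',l'}$. Here $r\equiv\rho$ and $r'\equiv\rho-\tau \pmod Z$. Since $r\ne r'$, this inner product is zero.

At $\tau=0$ the correlation is zero if $l\neq l'$. If $l=l'$ it equals $n\sum_\rho\mathbf H(i,\rho)\mathbf H(i',\rho)$, which is zero for $i\ne i'$. Take $K_T=Q_0n/Z$.
\end{IEEEproof}

\begin{example}
For $Z=2$ take $n=Q=2$ and the subspaces spanned by $(1,1)$ and $(1,-1)$. Then (\ref{eq:inter}) gives the $(4,2,1)$ set $\{(1,1,1,-1),(1,-1,1,1)\}$. For $Z\ge3$ no power of two can serve as $n$. A binary subspace is defined over the rationals, so the $\varphi(n)$ primitive frequencies all belong to the same subspace, and this forces $\varphi(n)\le n/Z$.
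\end{example}

\subsection{Ternary Bases and Packings}
Let $\cP$ be a nonempty finite set of odd primes with product $m$, and identify $\Z_m$ with $\prod_{p\in\cP}\Z_p$. Let $U_p\subset\R^{\Z_p}$ be the space of vectors with sum zero and $\mathbf 1_p$ the all-one vector. For $d\mid m$ put
\[
A_d=\bigotimes_{p\mid d}U_p\ \otimes\bigotimes_{p\mid m/d}\R\mathbf 1_p .
\]
Then $\dim A_d=\varphi(d)$, and $\R^{\Z_m}$ is the orthogonal sum of the $A_d$. Each $A_d$ is preserved by every permutation of any one factor $\Z_p$. In particular it is invariant.

Since $p$ is odd, $U_p$ contains no binary vector. Sufficiently many copies of it do, however, have a sparse ternary basis.

\begin{lemma}\label{lem:root}
Let $p$ be an odd prime and $n_p=p2^p$. Then $U_p\otimes\R^{n_p}$ has an orthogonal basis in which every vector has exactly $p$ nonzero blocks, each of the form $e_\alpha-e_\beta$ with $\alpha\ne\beta$.
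\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:root}. \end{IEEEproof}

Tensor products of such blocks are supported on cubes. We need to know how much of $\Z_m$ disjoint cubes can cover.

\begin{definition}
A \emph{cube} in a product of finite sets is a product of two-element subsets, one from each factor. Let $\eta(\cP)$ be the least fraction of $\prod_{p\in\cP}\Z_p$ left uncovered by a family of disjoint cubes, and put $\eta(\emptyset)=0$.
\end{definition}

\begin{lemma}\label{lem:pack}
\begin{enumerate}
\item[(i)] If $\cP'\subseteq\cP$, then $\eta(\cP')\le\eta(\cP)<1$.
\item[(ii)] We have $\eta(\{p\})=1/p$, and $\eta(\cP\cup\cP')\le\eta(\cP)+\eta(\cP')$ for disjoint $\cP,\cP'$.
\item[(iii)] For all $0<\varepsilon<1$ and $P\ge2$ there is a finite set $\cP$ of primes larger than $P$ with $\eta(\cP)\le\varepsilon$ and $\prod_{p\in\cP}(1-1/p)\le\varepsilon$.
\end{enumerate}
\end{lemma}
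\begin{IEEEproof} See Appendix~\ref{app:pack}. \end{IEEEproof}

Part (iii) is the reason the construction works. It makes every $A_d$ a tiny part of $\R^{\Z_m}$, while the supports of its basis vectors can still fill almost all coordinates. The obvious grid packing covers only the fraction $\prod(1-1/p)$ and would not suffice.

\subsection{From Ternary to Binary Bases}
A Hadamard matrix turns ternary vectors whose supports partition the coordinates into equal parts into binary vectors with the same span. This device is standard in the theory of orthogonal designs \cite{GS}. The next lemma shows that a fractional version of its hypothesis is enough.

\begin{lemma}\label{lem:tile}
Let $V\subseteq\R^I$ have an orthogonal basis $\cB$ of ternary vectors, and let $G$ be a group of permutations of $I$ that preserves $V$. For each orbit $O$ of $G$ on the nonempty subsets of $I$, let $\nu(O)$ be the number of vectors in $\cB$ whose support belongs to $O$. For a partition $\pi$ of $I$, let $\pi(O)$ be the fraction of the points of $I$ that lie in parts belonging to $O$. Suppose there are partitions $\pi_i$ and rational numbers $\lambda_i\ge0$ such that
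\begin{equation}\label{eq:frac}
\nu(O)=\sum_i\lambda_i\pi_i(O)\qquad\text{for every }O .
\end{equation}
Then $V$ is stably binary.
\end{lemma}
\begin{IEEEproof}
We first average over $G$. Take a Hadamard matrix whose order $h$ is divisible by $|G|$. Attach to each row $\xi$ an element $g_\xi\in G$, using all elements equally often. The vectors $(g_\xi y)\otimes\xi$, $y\in\cB$, form a ternary orthogonal basis $\cB'$ of $V\otimes\R^h$. For $S\in O$, exactly $h\nu(O)/|O|$ of them have support $S\times[h]$.

For every $i$ and every $g\in G$, give weight $\lambda_i$ to the partition of $I\times[h]$ induced by $g\pi_i$. By (\ref{eq:frac}), the partitions having $S\times[h]$ as a part have total weight
\[
\sum_i\lambda_i\frac{\pi_i(O)|I|}{|S|}\cdot\frac{|G|}{|O|}
=\frac{h\nu(O)}{|O|}\cdot\frac{|I||G|}{h|S|}.
\]
This is the number of basis vectors with that support, divided by the size of the support, times a constant. Write $w_z$ for the support size of $z\in\cB'$. After scaling the weights we obtain a finite list of partitions and an integer $c$, divisible by every $w_z$, with the following property. Each part of each listed partition can be labelled by a vector $z\in\cB'$ having that support, so that every $z$ is used exactly $c/w_z$ times. Repeating the list $2^t$ times, we may assume by Lemma~\ref{lem:seb} that every $c/w_z$ is a Hadamard order.

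Next we equalize the support sizes. Let $w=h|I|$, and let $R$ be a Hadamard order divisible by $w$. Put $a_z=Rw_z/w$ and $n=Rc/w$, so that $n=a_z\cdot c/w_z$. For each $z$, identify $[n]$ with $[a_z]\times[c/w_z]$. Assign to the $c/w_z$ uses of $z$ the distinct rows $\zeta$ of a Hadamard matrix of order $c/w_z$. The vectors
\begin{equation}\label{eq:pieces}
z\otimes e_\alpha\otimes\zeta,\qquad \alpha\in[a_z],
\end{equation}
over all $z$ and $\zeta$, form a ternary orthogonal basis of $V\otimes\R^{hn}$. Each has support size $c$.

The parts of one listed partition account for $\sum a_z=R$ of the vectors (\ref{eq:pieces}), and the supports of these $R$ vectors partition $I\times[h]\times[n]$. Combining them by the rows of a Hadamard matrix of order $R$ gives $R$ orthogonal binary vectors with the same span. Doing so for every listed partition produces a binary orthogonal basis of $V\otimes\R^{hn}$.
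\end{IEEEproof}

We apply this to spaces with one summand, the \emph{reservoir}, whose purpose is to fill the coordinates missed by a packing.

\begin{lemma}\label{lem:res}
Let $Y,X_1,\dots,X_s$ be mutually orthogonal binary subspaces of $\R^{I_0}$. Let $\Lambda$ be any set of pairs $(j,d)$ with $1\le j\le s$ and $d\mid m$, and put
\[
V=(Y\otimes\R^{\Z_m})\oplus\bigoplus_{(j,d)\in\Lambda}X_j\otimes A_d .
\]
If $m\dim Y\ge\eta(\cP)\dim V$, then $V$ is stably binary.
\end{lemma}
\begin{IEEEproof}
Put $n=\prod_{p\in\cP}n_p$ and $I=I_0\times\Z_m\times[n]$. We apply Lemma~\ref{lem:tile} to $V\otimes\R^n$.

A \emph{$d$-box} is a subset of $\Z_m$ that is the product of a cube in $\prod_{p\mid d}\Z_p$ with the whole of $\prod_{p\mid m/d}\Z_p$. Take the tensor product of the bases of Lemma~\ref{lem:root} for $p\mid d$ and the bases $\{\mathbf 1_p\otimes e_\alpha:\alpha\in[n_p]\}$ for $p\mid m/d$. This is a ternary orthogonal basis of $A_d\otimes\R^n$. Each of its vectors has exactly $d$ nonzero blocks, each supported on a $d$-box.

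Tensor this basis with a binary orthogonal basis of $X_j$. Every resulting support is the product of $I_0$ with a union of $d$-boxes, one in each of $d$ distinct blocks. We say that such a set has \emph{type $d$}. For the reservoir, tensor a binary orthogonal basis of $Y$ with the unit vectors of $\R^{\Z_m\times[n]}$. These supports are products of $I_0$ with a single point, and we give them \emph{type $0$}.

Let $G$ be generated by the permutations of the blocks and by the permutations of one factor $\Z_p$ within one block. It preserves $V\otimes\R^n$, and each type is a single orbit. Let $\nu_d$ and $\nu_0$ count the basis vectors of each type, and write $\eta=\eta(\cP)$. The hypothesis reads $\nu_0\ge\eta(\nu_0+\sum_{d\mid m}\nu_d)$.

By Lemma~\ref{lem:pack}(i), disjoint $d$-boxes cover all of $\Z_m$ except a fraction $\eta_d\le\eta$. Use this packing in every block. Since $d\mid n$, we may divide the blocks into groups of $d$ and merge the $d$ copies of each box within a group. Keep the uncovered points as singletons, and take products with $I_0$. We get a partition $\pi_d$ of $I$ in which type $d$ covers the fraction $1-\eta_d$ and type $0$ covers the rest. Let $\pi_0$ be the partition into sets of type $0$. Then (\ref{eq:frac}) holds with
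\[
\lambda_d=\frac{\nu_d}{1-\eta_d},\qquad
\lambda_0=\nu_0-\sum_{d\mid m}\lambda_d\eta_d\ \ge\ \nu_0-\frac{\eta}{1-\eta}\sum_{d\mid m}\nu_d\ \ge0 .
\]
\end{IEEEproof}

\subsection{Balancing the Dimensions}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:split}]
An orthogonal sum of invariant binary subspaces is invariant and binary, so we may replace $Z$ by a multiple. By Lemma~\ref{lem:seb}, assume that $Z\ge4$ is a Hadamard order. Put $\varepsilon=2^{-Z-1}Z^{-2}$.

\emph{Step 1: the primes.}
Take a set of primes larger than $Z$ from Lemma~\ref{lem:pack}(iii). By Dirichlet's theorem we can add further distinct primes $q_r,q_r'>2Z/\varepsilon$, $1\le r<Z$, with $q_r'\equiv-1\pmod{q_r-1}$. Call the resulting set $\cP$ and its product $m$. By Lemma~\ref{lem:pack}(ii),
\begin{equation}\label{eq:primes}
\eta(\cP)\le2\varepsilon\le2^{-Z},\qquad \varphi(m)\le\varepsilon m,\qquad \gcd(q_r-1,q_r'-1)=2 .
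\end{equation}

\emph{Step 2: two families of divisors.}
For a set $\cD$ of divisors of $m$ let $\Phi(\cD)=\sum_{d\in\cD}\varphi(d)$. Each term is at most $\varphi(m)$, and the sum over all divisors is $m$.

There are pairwise disjoint sets $\cC_1,\dots,\cC_{Z-1}$ of divisors such that
\begin{equation}\label{eq:rho}
\rho_r:=(1-2^{-r})m-(Z-1)\Phi(\cC_r)\quad\text{satisfies}\quad0<\rho_r\le Z\varphi(m).
\end{equation}
Indeed, add unused divisors to $\cC_r$ as long as $\rho_r>Z\varphi(m)$. This keeps $\rho_r$ positive. Hence each $\Phi(\cC_r)$ stays below $m/(Z-1)$, and an unused divisor always remains.

Independently, there are pairwise disjoint sets $\cD_1,\dots,\cD_{Z-1}$ of divisors larger than $1$ such that $q_r,q_r'\in\cD_r$ and $\Phi(\cD_r)>2^ZZ\varphi(m)$. Start from $\{q_r,q_r'\}$ and add divisors until the inequality holds. The total used is at most $(Z-1)(2^ZZ+1)\varphi(m)<m-1$, so again the supply does not run out.

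\emph{Step 3: an exact correction.}
For all large $L$ there are integers $0\le c_d<2^{L-Z}$ such that
\begin{equation}\label{eq:corr}
\sum_{d\in\cD_r}c_d\,\varphi(d)=2^L\rho_r,\qquad1\le r<Z .
\end{equation}
To see this, note that $\kappa_r=2^Z\rho_r/\Phi(\cD_r)$ lies in $(0,1)$ and does not depend on $L$. First put $c_d=\lfloor\kappa_r2^{L-Z}\rfloor$ for all $d\in\cD_r$. For $L>Z$ both sides of (\ref{eq:corr}) are even integers, and they differ by less than $\Phi(\cD_r)$. By (\ref{eq:primes}) the difference can be removed by changing $c_{q_r}$ and $c_{q_r'}$ by amounts bounded independently of $L$. For large $L$ the coefficients remain in the required range. Fix such an $L$.

\emph{Step 4: the subspaces.}
Let $I_0=\Z_{2^LZ}$. For $0\le j\le L$ let $W_j\subset\R^{I_0}$ consist of the vectors of period $2^j$. For $j<L$ let $X_j$ be the orthogonal complement of $W_j$ in $W_{j+1}$, and let $X_*=W_L^\perp$. Then
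\[
\R^{I_0}=W_0\oplus X_0\oplus\dots\oplus X_{L-1}\oplus X_*,\qquad \dim X_j=2^j,\quad\dim X_*=(Z-1)2^L .
\]
All the summands are invariant and binary. For $W_0$ use the all-one vector. For $X_j$ use the periodic repetitions of $(\xi,-\xi)$, where $\xi$ runs over the rows of a Hadamard matrix of order $2^j$. For $X_*$ use the Kronecker products of the nonconstant rows of a normalized Hadamard matrix of order $Z$ with the rows of one of order $2^L$.

As $m$ is coprime to $2Z$, the group $I_0\times\Z_m$ is cyclic, of order $n_0=2^LZm$. The products of the above summands with the spaces $A_d$ are mutually orthogonal invariant \emph{pieces} that span $\R^{\Z_{n_0}}$. For $1\le r<Z$ let $V_r$ be the sum of
\begin{itemize}
\item the reservoir $X_{L-r}\otimes\R^{\Z_m}$;
\item the pieces $X_*\otimes A_d$ with $d\in\cC_r$;
\item the pieces $X_j\otimes A_d$ with $d\in\cD_r$ for which $2^j$ occurs in the binary expansion of $c_d$.
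\end{itemize}
Pieces of the third kind have $j<L-Z$, so no piece is used twice. By (\ref{eq:rho}) and (\ref{eq:corr}),
\[
\dim V_r=2^{L-r}m+(Z-1)2^L\Phi(\cC_r)+2^L\rho_r=2^Lm .
\]
Let $V_Z$ be the sum of all remaining pieces. It also has dimension $2^Lm$, and it contains the reservoir $X_{L-Z}\otimes\R^{\Z_m}$. For every $r\le Z$ the reservoir of $V_r$ has dimension $2^{-r}\dim V_r\ge\eta(\cP)\dim V_r$. By Lemma~\ref{lem:res}, every $V_r$ is stably binary.

\emph{Step 5: interleaving the blocks.}
Choose $n_1$ such that all the spaces $V_r\otimes\R^{n_1}$ are binary. Identify coordinate $k$ of block $\alpha$ with $n_1k+\alpha\in\Z_n$, where $n=n_0n_1$. The cyclic shift of $\Z_n$ moves each block to the next one, and moves the last block to the first with a cyclic shift of $\Z_{n_0}$. It therefore preserves each $V_r\otimes\R^{n_1}$. These are the required subspaces.
\end{IEEEproof}

\begin{remark}[The conjectured bound]
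The sets of Theorem~\ref{thm:main} have $KT=NT/(T+1)$, so (\ref{eq:half}) fails for every $T\ge2$. It does hold under an additional hypothesis. Suppose that for some $n\not\equiv n'\pmod N$ and a fixed sign we have $C_i(n+t)=\pm C_i(n'+t)$ for all $i$ and all $t\in[T]$. The $K(T+1)\times N$ matrix of shifts has operator norm $\sqrt N$. Applying it to $e_n\pm e_{n'}$ gives $4KT\le2N$. Hence a binary set that violates (\ref{eq:half}) never repeats a window of length $T$, even up to sign.
\end{remark}

\begin{remark}[Alphabet and set size]
Binary sequences are $q$-phase sequences for every even $q$, so Theorem~\ref{thm:main} covers all even alphabet sizes. The proof is effective, but its $K_T$ is astronomically large, even for $T=2$. In contrast, the polyphase sets of \cite{LCS} are available with small $K$.
\end{remark}

\section{Direct Synthesis from Complementary Sets}\label{sec:direct}
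We now give up exact equality in (\ref{eq:TFM}) in return for sets of moderate size. As in \cite{Gu}, we concatenate complementary sequences multiplied by an array of coefficients. There the array is a DFT matrix. Here it is a chain of Hadamard matrices, each obtained from the previous one by a local change, in the spirit of the switching operations of \cite{Orrick}.

\subsection{Preliminaries}
The aperiodic CC of two length-$L$ sequences is $\psi_{uv}(\tau)=\sum_lu(l)v(l-\tau)$, where entries outside $[L]$ are zero. A \emph{Golay length} is the length of a binary pair whose aperiodic ACs cancel at all nonzero lags. All numbers $2^i10^j26^k$ are Golay lengths \cite{Turyn74}. Suppose that $L$ is a Golay length and $K/2$ is a Hadamard order. Tensoring a Golay pair and its mate with a Hadamard matrix gives mutually orthogonal complementary sets \cite{TsengLiu}, that is, binary length-$L$ sequences $E_{i,\beta}$, $i,\beta\in[K]$, with
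\begin{equation}\label{eq:ccc}
\sum_{\beta\in[K]}\psi_{E_{i,\beta}E_{j,\beta}}(\tau)=0\qquad\text{unless }i=j\text{ and }\tau=0 .
\end{equation}
We also need Turyn's Hadamard difference sets, in the following form.

\begin{lemma}[\cite{Turyn84}; see also \cite{DJ}]\label{lem:turyn}
For $k\ge1$ and $\Gamma=\Z_4\times\Z_3^{2k}$ there is a function $f:\Gamma\to\{\pm1\}$ such that $(f(x-u))_{x,u\in\Gamma}$ is a Hadamard matrix.
\end{lemma}

\begin{definition}
Let $\mathbf H,\mathbf H'$ be Hadamard matrices of order $M$. The passage from $\mathbf H$ to $\mathbf H'$ is an \emph{$s$-step} if column $i$ of $\mathbf H$ is orthogonal to column $j$ of $\mathbf H'$ whenever $i-j>s$.
\end{definition}

\begin{lemma}\label{lem:steps}
\begin{enumerate}
\item[(i)] Divide the column positions into intervals of length at most $s$. If on each interval the columns of $\mathbf H$ and of $\mathbf H'$ span the same space, then $\mathbf H\to\mathbf H'$ is an $s$-step.
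\item[(ii)] If $s\mid M$, any reordering of the columns can be carried out in $M/s$ $s$-steps.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (i), columns from different intervals are orthogonal. For (ii), at the $k$th step put in place the $s$ columns whose final positions are $M-ks,\dots,M-(k-1)s-1$. Keep the columns not yet placed in their relative order. No column moves left by more than $s$ places, so this is an $s$-step.
\end{IEEEproof}

\subsection{Synthesis Procedure}
\begin{theorem}\label{thm:direct}
Let $a=4\cdot9^k$ with $k\ge1$, let $b\ge4$ be a power of two, and put $M=ab$ and $s=\max(a,4b)$. Let $J\ge2M/s+2$ be an integer such that $MJ/2$ is a Hadamard order. Then for every Golay length $L$ there is a binary
\[
\bigl(M^2JL,\ MJ,\ (M-s-1)L\bigr)
\]
ZCZ set.
\end{theorem}
\begin{IEEEproof}
\emph{Step 1: a cyclic permutation.}
Take $\Gamma$ and $f$ from Lemma~\ref{lem:turyn}, and let $t\in\Gamma$ have order $4$. Let $\mu$ permute cyclically a set of representatives of the $9^k$ cosets of $\langle t\rangle$, and fix all other points of $\Gamma$. Put $t_0=t$ and $t_y=0$ for $y\in\Z_b\setminus\{0\}$. Define a permutation of $\Gamma\times\Z_b$ by
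\[
\gamma(x,y)=(\mu(x)+t_y,\ y+1).
\]
On $\Gamma\times\{1\}$, the map $\gamma^b$ acts as $x\mapsto\mu^b(x)+t$. Since $b$ is coprime to $9^k$, the map $\mu^b$ is again a cycle through all the representatives. Starting from a representative $x$, the map $\gamma^b$ visits $\mu^b(x)+t$, $\mu^b(x)+2t$, $\mu^b(x)+3t$ and then the representative $\mu^b(x)$. So it is a single cycle on $\Gamma\times\{1\}$, and $\gamma$ is a single cycle of length $M$. Define the permutation matrix $\mathbf P$ by $(\mathbf Pv)(\omega)=v(\gamma\omega)$.

\emph{Step 2: a chain from $\mathbf H_0$ to $\mathbf P\mathbf H_0$.}
Let $\mathbf B$ be a Hadamard matrix indexed by $\Z_b$. With rows $(x,y)$ and columns $(u,v)$ in $\Gamma\times\Z_b$, define
\begin{align*}
\mathbf H_0(x,y;u,v)&=f(x-u)\,\mathbf B(y,v),\\
\mathbf H_1(x,y;u,v)&=f(\mu(x)-u)\,\mathbf B(y,v),\\
\mathbf H_2(x,y;u,v)&=f(\mu(x)+t_y-u)\,\mathbf B(y+1,v).
\end{align*}
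The first is a Hadamard matrix, the others are row permutations of it, and $\mathbf H_2=\mathbf P\mathbf H_0$.

For fixed $v$, the $a$ columns of $\mathbf H_0$ and those of $\mathbf H_1$ both span $\R^\Gamma\otimes\mathbf B(\cdot,v)$. For a fixed coset $S$ of $\langle t\rangle$, the $4b$ columns of $\mathbf H_1$ with $u\in S$ span
\[
\mathrm{span}\{f(\mu(\cdot)-u):u\in S\}\otimes\R^{\Z_b}.
\]
The corresponding columns of $\mathbf H_2$ lie in this space, so they span it too.

Begin with the columns grouped by $v$ and pass from $\mathbf H_0$ to $\mathbf H_1$. Regroup the columns by cosets, pass to $\mathbf H_2$, and restore the original order. Since $s\mid M$, Lemma~\ref{lem:steps} shows that this takes $2M/s+2$ $s$-steps. Adding steps that change nothing, we get a chain of $s$-steps $\mathbf G_0,\dots,\mathbf G_J$ with $\mathbf G_J=\mathbf P\mathbf G_0$. Extend it to all integer indices by $\mathbf G_{j+J}=\mathbf P\mathbf G_j$.

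\emph{Step 3: the sequences.}
List the columns of the $\mathbf G_j$ consecutively as $v_n$, $n\in\Z$. Put $K=MJ$ and $z=M-s-1$. Then $v_{n+K}=\mathbf Pv_n$. By the definition of an $s$-step, $v_n$ is orthogonal to $v_{n'}$ whenever $0<|n-n'|\le z$.

Fix a row $\omega_0$ and put $\sigma(n)=v_n(\omega_0)$. Since $\sigma(n+\alpha K)=v_n(\gamma^\alpha\omega_0)$ and $\gamma$ is a single cycle, $\sigma$ has period $MK$ and
\begin{equation}\label{eq:sigma}
\sum_{\alpha\in[M]}\sigma(n+\alpha K)\,\sigma(n'+\alpha K)=\langle v_n,v_{n'}\rangle .
\end{equation}
Define $K$ binary sequences of period $MKL$ by
\[
C_i(nL+l)=\sigma(n)\,E_{i,\,n\bmod K}(l),\qquad l\in[L].
\]
A lag $|\tau|\le zL$ brings together only segments whose indices differ by some $d$ with $|d|\le z$. Grouping the terms by $d$ and by $\beta=n\bmod K$, we obtain from (\ref{eq:sigma})
\begin{align*}
\theta_{C_iC_j}(\tau)&=\sum_{|d|\le z}\sum_{\beta\in[K]}\langle v_\beta,v_{\beta-d}\rangle\,
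\psi_{E_{i,\beta}E_{j,(\beta-d)\bmod K}}(\tau-dL)\\
&=M\sum_{\beta\in[K]}\psi_{E_{i,\beta}E_{j,\beta}}(\tau).
\end{align*}
The theorem follows from (\ref{eq:ccc}).
\end{IEEEproof}

\subsection{Properties and Comparisons}
\begin{corollary}\label{cor:uniform}
Let $N_{\min}(K,T)$ be the least period of a binary ZCZ set of size $K$ and zone width $T$. Then
\[
\lim_{K\to\infty}\ \sup_{T\ge1}\ \frac{N_{\min}(K,T)}{K(T+1)}=1 .
\]
\end{corollary}
\begin{IEEEproof}
The ratio is at least $1$ by (\ref{eq:TFM}). Fix $0<\varepsilon<1$. The numbers $2^i12^j$ are Hadamard orders and the numbers $2^i10^j$ are Golay lengths. Because $\log_212$ and $\log_210$ are irrational, each family meets $[x,(1+\varepsilon)x]$ for all large $x$.

Choose $a$ and $b$ so that $z=M-s-1\ge(1-\varepsilon)M$. There is a $T_0$ such that every $T\ge T_0$ admits a Golay length $L$ with $T\le zL\le(1+\varepsilon)T$. For large $K$ there is a Hadamard order $J\ge2M/s+2$ with $K\le MJ\le(1+\varepsilon)K$. Then $MJ/2=a(b/2)J$ is a Hadamard order. Applying Theorem~\ref{thm:direct} and discarding surplus sequences gives
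\[
N_{\min}(K,T)\le M^2JL\le\frac{(1+\varepsilon)^2}{1-\varepsilon}\,KT\qquad(T\ge T_0).
\]
For each of the finitely many $T<T_0$ and for large $K$, choose a Hadamard order $h$ with $K\le hK_T\le(1+\varepsilon)K$. Theorem~\ref{thm:main} gives $N_{\min}(K,T)\le(1+\varepsilon)K(T+1)$.
\end{IEEEproof}

\begin{remark}[Rate of convergence]
Take powers of two $b$ and $J$ with $a/4\le b<a/2$ and $a/2+2\le J<a+4$. Then $s=4b$ and $K\le a^3$. For every Golay length $L$, the set of Theorem~\ref{thm:direct} satisfies
\[
\frac{KT}{N}=1-\frac{s+1}{M}\ge1-\frac5a\ge1-5K^{-1/3}.
\]
\end{remark}

\begin{remark}[Small sets]
Corollary~\ref{cor:uniform} has no counterpart with $K=1$ and $T\to\infty$. A sequence with $N\le2T+1$ is perfect, so \cite{OpenAI} gives $N_{\min}(1,T)\ge2(T+1)$ for $T\ge4$. None of our proofs depends on \cite{OpenAI}.
\end{remark}

Table~\ref{tab:cmp} compares the two constructions with the closest earlier ones.

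\begin{table}[t]
\caption{Parameters of ZCZ sequence sets}\label{tab:cmp}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Construction & $(N,K,T)$ & Alphabet size & $K(T+1)/N$\\ \hline
\cite[Theorem 2]{LCS}, $\gcd(n_1,n_2)=1$ & $(n_1n_2,\,n_2,\,n_1-1)$ & $\mathrm{lcm}(n_2,n_P)$ & $1$\\ \hline
\cite{LCS}, complementary sets & $(4LQ,\,Q,\,2L)$ & $2$ & $\frac12+\frac1{4L}$\\ \hline
\cite[Theorem 2]{Gu} & $(M^2L,\,M,\,(M-1)L)$ & a multiple of $M$ & $1-\frac1M+\frac1{ML}$\\ \hline
Theorem~\ref{thm:main} & $(hK_T(T+1),\,hK_T,\,T)$ & $2$ & $1$\\ \hline
Theorem~\ref{thm:direct} & $(M^2JL,\,MJ,\,(M-s-1)L)$ & $2$ & $1-\frac{s+1}{M}+\frac1{ML}$\\ \hline
\end{tabular}
\end{table}

\subsection{Examples}
\begin{example}
Take $a=36$ and $b=4$, so that $M=144$ and $s=36$. We may use $J=10$, because $720=36\cdot20$ is a Hadamard order. With $L=1$ we obtain a binary $(207360,1440,107)$ ZCZ set. It has $K(T+1)/N=3/4$, whereas (\ref{eq:half}) would allow only $T\le72$.
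\end{example}

\begin{example}
Take $a=36$, $b=8$ and $J=18$. Here $M=288$, $s=36$, and $MJ/2=36\cdot72$ is a Hadamard order. For every Golay length $L$ we obtain a binary $(1492992L,\,5184,\,251L)$ ZCZ set. The conjectured limit on its zone width was $144L$.
\end{example}

\section{Conclusion}\label{sec:concl}
The Tang--Fan--Matsufuji bound is attained by binary sequence sets for every zone width. It is also attained asymptotically for every large set size, uniformly in the zone width. The inequality $KT\le N/2$ is therefore not a valid criterion of optimality for binary sets.

We have not determined the smallest $K$ for which equality is possible at a given $T$, nor the best ratio $K(T+1)/N$ for a fixed small $K>1$. A complete list of the pairs $(K,T)$ that admit equality would, at $T=0$, settle the Hadamard conjecture.

\appendices
\section{Proof of Lemma~\ref{lem:root}}\label{app:root}
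We use the plug-in method of orthogonal designs \cite{GS,Craigen}. Put $g=p-1$. Identify a row vector $x\in\R^g$ with $(x,-\sum_ix_i)\in U_p$. The inner product becomes $x(\mathbf I+\mathbf J)y^{\mathsf T}$, where $\mathbf J$ is the all-one matrix. For $g\times g$ matrices write
\[
[\mathbf M,\mathbf M']=\mathbf M(\mathbf I+\mathbf J)\mathbf M'^{\mathsf T}.
\]
Let $\mathbf C$ be the cyclic shift matrix of $\Z_g$, and $\mathbf R$ the permutation matrix of $x\mapsto-x$. Let $\mathbf M_1,\dots,\mathbf M_p$ be the following $p$ matrices:
\begin{enumerate}
\item[(a)] $\mathbf I$, taken twice;
\item[(b)] $\mathbf C^{i}-\mathbf C^{-i}$, for $1\le i<g/2$;
\item[(c)] $(\mathbf C^{i+1}-\mathbf C^{-i})\mathbf R$, for $0\le i<g/2$.
\end{enumerate}
Every row of every $\mathbf M_j$ represents a vector $e_\alpha-e_\beta\in U_p$ with $\alpha\neq\beta$. The matrices (b) and (c) have zero row sums, so
\begin{equation}\label{eq:gram}
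\sum_j[\mathbf M_j,\mathbf M_j]=2(\mathbf I+\mathbf J)+\sum_{i=1}^{g-1}(2\mathbf I-\mathbf C^i-\mathbf C^{-i})=2p\,\mathbf I .
\end{equation}

Each $[\mathbf M_j,\mathbf M_l]$ is symmetric or skew-symmetric. For two matrices of kind (a) it is $\mathbf I+\mathbf J$. For kinds (a) and (b) it is skew. For two of kind (b) it is a product of commuting skew matrices, and so is symmetric. If exactly one factor is of kind (c), it is a circulant times $\mathbf R$, which is symmetric. For two of kind (c), with indices $i$ and $i'$, it is the symmetric matrix
\[
\mathbf C^{i-i'}+\mathbf C^{i'-i}-\mathbf C^{i+i'+1}-\mathbf C^{-i-i'-1}.
\]
Hence for $l<j$ there are signs $\epsilon_{jl}$ with $[\mathbf M_l,\mathbf M_j]=\epsilon_{jl}[\mathbf M_j,\mathbf M_l]$.

Let $u_1,\dots,u_p$ be the standard basis of $\Z_2^p$. Define signed permutation matrices of order $2^p$ by
\[
\mathbf S_je_x=\Bigl(\prod_{l<j}(-\epsilon_{jl})^{x_l}\Bigr)e_{x+u_j},\qquad x\in\Z_2^p .
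\]
They are symmetric, they square to $\mathbf I$, and their supports are pairwise disjoint. For $l<j$ they satisfy $\mathbf S_j\mathbf S_l=-\epsilon_{jl}\mathbf S_l\mathbf S_j$.

The Gram matrix of the rows of $\sum_j\mathbf S_j\otimes\mathbf M_j$, regarded as vectors of $U_p\otimes\R^{2^p}$, is $\sum_{j,l}\mathbf S_j\mathbf S_l\otimes[\mathbf M_j,\mathbf M_l]$. The terms with $j\ne l$ cancel in pairs, and by (\ref{eq:gram}) the rest add up to $2p\,\mathbf I$. The $2^pg$ rows thus form an orthogonal basis. Each row has exactly $p$ nonzero blocks of the required form. Taking $p$ copies of this basis on disjoint sets of blocks proves the lemma.

\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}
Fixing some coordinates of a cube packing gives a cube packing in the remaining coordinates. At least one such slice has an uncovered fraction no larger than that of the whole packing. This proves (i), the strict inequality being clear since one cube always fits. For (ii), pair off the points of $\Z_p$, and take products of packings.

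For (iii) we first show that primes $2^{k+1}<p_1<\dots<p_k$ satisfy
\begin{equation}\label{eq:group}
\eta(\{p_1,\dots,p_k\})\le2/p_1 .
\end{equation}
The packing and the expansion step used here go back to Baumert \emph{et al.} \cite{Baumert}; see also \cite{BHN}.

Let $q$ be the largest integer at most $p_1$ with $q\equiv1\pmod{2^k}$. Then $q$ is odd and $q>p_1/2$. On $\Z_q^k$ put $\ell(x)=\sum_{i=1}^k2^{i-1}x_i$, and take the cubes $x+\{0,1\}^k$ with
\[
\ell(x)\in\{1,\ 1+2^k,\ \dots,\ q-2^k\}.
\]
On $\{0,1\}^k$ the function $\ell$ takes each value in $[2^k]$ once. So these cubes cover every point with $\ell\ne0$ exactly once, and the uncovered fraction is $1/q$.

Any side of a packed product can be lengthened by two without increasing the uncovered fraction. Choose a slice across that side with least uncovered fraction, and use its packing on the two new layers. Repeating this step leads from the sides $q,\dots,q$ to the sides $p_1,\dots,p_k$ and proves (\ref{eq:group}).

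Now put $\lambda=\ln(1/\varepsilon)$ and choose $k\ge4(\lambda+1)/\varepsilon$. Start at a prime $p_1>\max(P,2^{k+1},4/\varepsilon)$, and take consecutive primes in groups of $k$. Stop as soon as the sum of their reciprocals reaches $\lambda$, which happens because $\sum_p1/p$ diverges. For the resulting set $\cP$ this sum is at most $\lambda+1$, and $\prod_{p\in\cP}(1-1/p)\le e^{-\lambda}=\varepsilon$.

In each group after the first, the reciprocal of the least prime is at most $1/k$ times the sum of the reciprocals in the preceding group. By (ii) and (\ref{eq:group}),
\[
\eta(\cP)\le\frac2{p_1}+\frac{2(\lambda+1)}k\le\varepsilon .
\]

\end{document}
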